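\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IPC}{\mathbf{IPC}}
\newcommand{\BD}{\mathbf{BD}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\up}{\mathsf{u}}
\newcommand{\us}{{\uparrow}}
\DeclareMathOperator{\Logic}{Logic}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

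\title{The Classification Problem for Polyhedrally Complete Logics:\\ $\Pi^0_2$-completeness in Dimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediate logic is polyhedrally complete if it is the logic of a class of compact polyhedra. We show that these logics admit no effective classification. The main result is that polyhedral completeness of finitely axiomatised logics is a $\Pi^0_2$-complete property, so the logics which have it can be neither recognised nor listed by an algorithm. This holds already at height $2$, where every finitely axiomatised logic is decidable and locally tabular. At height $1$ the problem is trivial. The upper bound comes from a new criterion for polyhedral completeness in terms of edge subdivisions. For the lower bound, we attach to each Turing machine a finite set of forbidden frames. The remaining frames can all be realised in polyhedra of the logic exactly when certain rigid graphs exist, and these graphs encode computations. We also show that there are continuum many polyhedrally complete logics of height $2$.
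\end{abstract}

\section{Introduction}

In polyhedral semantics, due to Bezhanishvili, Marra, McNeill and Pedrini \cite{BMMP18}, an intuitionistic formula is evaluated in the Heyting algebra of open subpolyhedra of a compact polyhedron. They proved that intuitionistic logic $\IPC$ is the logic of all polyhedra, and that bounding the dimension by $n$ gives the bounded-height logic $\BD_n$. Adam-Day, Bezhanishvili, Gabelaia and Marra \cite{ABGM24}, building on the thesis \cite{Ada19}, called a logic \emph{polyhedrally complete} if it is the logic of some class of polyhedra. They characterised these logics by their Nerve Criterion, and showed that Jankov-Fine formulas of starlike trees provide a countably infinite family of them. In \cite{ABGM23} the same authors axiomatised the logic of convex polyhedra, and the logics of planar polygons are studied in \cite{GGJKU19}. Both \cite{ABGM24} and \cite{ABGM23} name the classification of all polyhedrally complete logics as a goal of the subject. The former proposes to approach it by finding further frames whose Jankov-Fine formulas yield such logics.

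In the present paper we show that no effective classification exists. Our main result (Theorem~\ref{thm:main}) is that the set of formulas which axiomatise a polyhedrally complete logic is $\Pi^0_2$-complete. This remains so for logics of the form
\[
\BD_2+\chi(F_1)+\dots+\chi(F_l),
\]
where the $\chi(F_j)$ are Jankov-Fine formulas. Hence no algorithm tests a finite set of forbidden frames for polyhedral completeness, and none enumerates the sets which pass, or the sets which fail. All the polyhedra involved are cones over graphs. The height cannot be lowered, since every extension of $\BD_1$ but one is polyhedrally complete (Remark~\ref{rem:height1}). We also show that height $2$ already contains continuum many polyhedrally complete logics (Theorem~\ref{thm:continuum}). To our knowledge, only countably many were previously known, at all heights together.

Many properties of finitely axiomatised logics are undecidable, by work of Chagrov and others \cite[Chapter~17]{CZ97}. Those proofs go through logics which are undecidable or lack the finite model property, and no finitely axiomatised logic of finite height is of either kind. Our result also differs from the recent undecidability theorems for particular logics of face posets, such as Medvedev's logic \cite{AK26,Paw26}, the logic of chequered sets \cite{Xia26} and the logic of cross-polytopes \cite{JX26}. Every logic in our reduction is decidable. The undecidable question is whether its frames can be realised geometrically without leaving the logic.

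The proof has two parts. For the upper bound, we show that a polyhedrally complete logic holds on a polyhedron as soon as it holds on a single triangulation. This gives the Edge Criterion (Theorem~\ref{thm:edge}), which has one quantifier alternation fewer than the definition of polyhedral completeness.

The lower bound exploits a basic difference between posets and graphs: a maximal point of a poset may lie above any number of points, whereas an edge has two ends. Given a machine $M$, we write down a logic $\Lo_M$ which forbids bridging this difference by branching, and which requires a certain colouring problem to have only constant solutions. A graph must then imitate a shared point by a gadget that copies one colour to many ends. We design the colouring problem so that all the gadgets needed exist if and only if $M$ enters a given state infinitely often.

Several ingredients have earlier sources. Edge subdivisions are classical \cite{Ale30}. Gadgets which simulate equality are a standard tool for constraint problems of bounded degree \cite{DGJR09}. Colouring a point by a labelled copy of its neighbourhood is an idea of H\"aggkvist and Hell \cite{HH93}; see also \cite{DMN02}. Our flow equations are a variant of Tseitin's parity argument \cite{Tse68}, and the encoding of computations by periodic tilings is standard \cite{GK72}.

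Section~\ref{sec:prelim} collects the background, Section~\ref{sec:edge} proves the Edge Criterion, and Section~\ref{sec:height2} treats cones over graphs. Section~\ref{sec:main} defines $\Lo_M$ and reduces the main theorem to three statements, which are proved in Sections~\ref{sec:incomplete}--\ref{sec:template}.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{ABGM23}, and refer to \cite{CZ97} for intermediate logics and to \cite{RS72} for polyhedra.

\subsection{Frames and Jankov-Fine formulas}

A \emph{frame} is a finite poset. Its \emph{height} is one less than the largest size of a chain. We write $\us x$ for $\{y\mid y\geq x\}$, and call the points $y>x$ the \emph{successors} of $x$. A map $f$ between frames is a \emph{p-morphism} if $f[\us x]=\us f(x)$ for all $x$. We say that $F$ \emph{maps onto} $F'$ if there is a surjective p-morphism $F\to F'$. Validity passes to upsets and to p-morphic images. A \emph{walk} in a frame is a sequence of points in which consecutive terms are comparable or equal. Connectedness and components refer to walks.

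Let $\BD_n$ be the logic of the frames of height at most $n$, and let $\chi(Q)$ be the Jankov-Fine formula of a rooted frame $Q$.

\begin{lemma}\label{lem:frames}
\begin{enumerate}[label=(\arabic*)]
\item $F\nvDash\chi(Q)$ if and only if some upset of $F$ maps onto $Q$. The formula $\chi(Q)$ is computable from $Q$.
\item $\BD_n$ is finitely axiomatisable, and its frames are those of height at most $n$. Every extension of $\BD_n$ is locally tabular, and so is the logic of its finite rooted frames.
\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[Chapters~2, 8, 9 and 12]{CZ97}.
\end{proof}

\subsection{Polyhedral semantics}

A \emph{polyhedron} $P$ is a finite union of polytopes. Its \emph{open subpolyhedra} are the complements in $P$ of its subpolyhedra. They form a Heyting algebra, whose logic is $\Logic(P)$. We regard a finite simplicial complex $\Sigma$ as a frame under inclusion, identify simplices with their vertex sets, and write $|\Sigma|$ for the polyhedron it triangulates. The successors of a vertex form a frame isomorphic to its link.

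Let $O$ be an open subpolyhedron of $P$, and let $F$ be a frame. A map $f\colon O\to F$ is \emph{polyhedral} if pre-images of upsets are open subpolyhedra, and \emph{open} if images of open sets are upsets.

\begin{lemma}\label{lem:poly}
Let $\Sigma$ be a triangulation of $P$.
\begin{enumerate}[label=(\arabic*)]
\item The open sets which are unions of open simplices of $\Sigma$ form a subalgebra isomorphic to the algebra of upsets of $\Sigma$. Any finitely many open subpolyhedra lie in the corresponding subalgebra for some subdivision of $\Sigma$. Hence $\Logic(P)$ is the logic of the subdivisions of $\Sigma$.
\item Every subdivision of $\Sigma$ maps onto $\Sigma$, by sending each simplex to the least simplex of $\Sigma$ containing it.
\item The image of an open polyhedral map $O\to F$ validates $\Logic(P)$. Moreover, $P\nvDash\chi(Q)$ if and only if some open subpolyhedron of $P$ has an open polyhedral map onto $Q$.
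\end{enumerate}
\end{lemma}

\begin{proof}
See \cite[\S\S3--4]{BMMP18}, \cite[\S\S3--4]{ABGM23} and \cite{ABGM24}.
\end{proof}

\section{The Edge Criterion}\label{sec:edge}

Let $\{u,v\}$ be an edge of $\Sigma$, and let $m$ be an interior point of it. The \emph{edge subdivision} $\Sigma'$ replaces each simplex containing $\{u,v\}$ by three simplices, obtained by exchanging $\{u,v\}$ for $\{u,m\}$, $\{m\}$ and $\{m,v\}$. As a frame, $\Sigma'$ does not depend on the position of $m$. For a logic $\Lo$, let $\Simp(\Lo)$ be the class of simplicial complexes which validate $\Lo$ as frames.

\begin{theorem}[Edge Criterion]\label{thm:edge}
A logic $\Lo$ is polyhedrally complete if and only if
\begin{enumerate}[label=(\roman*)]
\item $\Lo$ is the logic of $\Simp(\Lo)$, and
\item $\Simp(\Lo)$ is closed under edge subdivisions.
\end{enumerate}
In that case, a polyhedron validates $\Lo$ whenever one of its triangulations does.
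\end{theorem}

Note that (ii) concerns every complex validating $\Lo$, and not just a suitably chosen family. It rests on the following lifting property.

\begin{lemma}\label{lem:lift}
Let $O$ be an open subpolyhedron of $P$, and let $f\colon O\to\Sigma$ be an open polyhedral map. There is an open polyhedral map $f'\colon O\to\Sigma'$ whose image contains every vertex in the image of $f$. If $\{u\}$ is in the image of $f$, then $\{m\}$ is in the image of $f'$.
\end{lemma}

\begin{proof}
Triangulate $P$ so that the fibres of $f$ are unions of open simplices. Then $f$ induces a p-morphism, also written $f$, on an upset $U$ of this triangulation. Define $\psi\colon P\to\mathbb R$ to be affine on each simplex of the barycentric subdivision, with the following values. At the barycentre of $\delta\in U$, it is $1$, $-2$, $-1$ or $0$ according as $f(\delta)$ contains $u$ only, $v$ only, both or neither. At all other barycentres it is $0$.

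Each $x\in O$ lies in the open simplex spanned by the barycentres of a chain $c$, whose largest element $\delta$ satisfies $f(\delta)=f(x)$. So $\psi(x)$ is positive if $f(x)$ contains $u$ only, negative if it contains $v$ only, and zero if it contains neither. Let $f'(x)$ consist of $f(x)\setminus\{u,v\}$ together with
\[
u\ \text{ if }\psi(x)>0,\qquad v\ \text{ if }\psi(x)<0,\qquad m\ \text{ if }\{u,v\}\subseteq f(x).
\]
This is a simplex of $\Sigma'$, and it equals $f(x)$ unless $\{u,v\}\subseteq f(x)$. For each vertex $w$ of $\Sigma'$, the set $\{x\mid w\in f'(x)\}$ is an open subpolyhedron. Hence $f'$ is polyhedral.

To see that $f'$ is open, take $\tau'\supseteq f'(x)$ in $\Sigma'$. We must find points arbitrarily near $x$ with image $\tau'$. Let $\tau$ be the least simplex of $\Sigma$ containing the simplex $\tau'$, so that $\tau\supseteq f(x)$. Since $f$ is open, there are points arbitrarily near $x$ with $f$-image $\tau$. These suffice if $m\notin\tau'$. If $m\in\tau'$, we also need $\psi$ to have the sign prescribed by $\tau'$. When $\psi(x)\neq0$, that is the sign of $\psi(x)$, and we are done by continuity.

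So let $m\in\tau'$ and $\psi(x)=0$. We extend $c$ to a chain whose largest element has image $\tau$, and at whose barycentres $\psi$ takes both a positive and a negative value. There are two cases.
\begin{itemize}
\item Suppose that $f(x)$ contains $u$ and $v$. Then $\psi$ is negative at the barycentre of $\delta$, and hence positive at another barycentre of $c$. Add any $\delta'\geq\delta$ with $f(\delta')=\tau$.
\item Suppose that $f(x)$ contains neither. Add $\delta_1<\delta_2$ above $\delta$, with $f(\delta_1)=f(x)\cup\{u\}$ and $f(\delta_2)=\tau$.
\end{itemize}
On the open simplex spanned by the extended chain, $f$ has value $\tau$ and $\psi$ takes all three signs. The point $x$ lies in the closure of this simplex and $\psi(x)=0$, so all three signs occur in it arbitrarily near $x$.

Finally, if $\{u\}$ is in the image of $f$, choose $\delta_0<\delta_1$ with images $\{u\}$ and $\{u,v\}$. Then $f'$ sends the midpoint of their barycentres to $\{m\}$.
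\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\Lo$ be polyhedrally complete. Then (i) follows from Lemma~\ref{lem:poly}(1). For (ii), take $\Sigma\in\Simp(\Lo)$ and a vertex $w$ of $\Sigma$. Since $\chi(\us\{w\})\notin\Lo$, an open subpolyhedron of some $P\vDash\Lo$ has an open polyhedral map onto $\us\{w\}$. By Lemma~\ref{lem:lift} and Lemma~\ref{lem:poly}(3), the upset of $\{w\}$ in $\Sigma'$ validates $\Lo$. Taking $w=u$, so does the upset of $\{m\}$. These upsets cover $\Sigma'$.

Conversely, assume (i) and (ii), and let $\Sigma\in\Simp(\Lo)$. We claim that $|\Sigma|\vDash\Lo$. Any finitely many open subpolyhedra are defined in $|\Sigma|$ by sign conditions on finitely many affine functions. Take one such function. If it has strictly opposite signs at the ends of an edge, subdivide that edge at the zero of the function. This lowers the number of such edges. When none is left, the sign of the function is constant on each open simplex. Treating the functions in turn, we reach a complex in $\Simp(\Lo)$ in which the given sets are unions of open simplices. This proves the claim, and with it the last assertion of the theorem. By (i), $\Lo$ is the logic of $\{|\Sigma|\mid\Sigma\in\Simp(\Lo)\}$.
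\end{proof}

\begin{corollary}\label{cor:upper}
The set of $\phi$ such that $\IPC+\phi$ is polyhedrally complete is $\Pi^0_2$.
\end{corollary}

\begin{proof}
Validity on a finite complex is decidable, so (ii) is a $\Pi^0_1$ condition on $\phi$. Condition (i) says that every formula is either derivable in $\IPC+\phi$ or refuted on some complex which validates $\phi$.
\end{proof}

\section{Logics of height 2}\label{sec:height2}

A \emph{hypergraph} is a frame of height at most $1$, possibly empty. Its maximal points are \emph{tops}, and its other points are \emph{nodes}. The \emph{degree} of a node is its number of successors. A p-morphism sends tops to tops, and it can send a node to a node only if the degree does not increase. A \emph{graph} is a simplicial complex of dimension at most $1$. It is a hypergraph whose nodes are its non-isolated vertices.

Write $X^\bot$ for the hypergraph $X$ with a new root added. These are exactly the rooted frames of $\BD_2$. For a graph $\Gamma$, let $\Cone\Gamma$ be the cone over $|\Gamma|$. It validates $\BD_2$, and the upset of the apex in its natural triangulation is $\Gamma^\bot$.

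\begin{lemma}\label{lem:cone}
Let $Y$ be a hypergraph with at least three nodes of degree at least $3$.
\begin{enumerate}[label=(\arabic*)]
\item For a hypergraph $X$, we have $X^\bot\nvDash\chi(Y^\bot)$ if and only if $X$ maps onto $Y$.
\item For a graph $\Gamma$, we have $\Cone\Gamma\nvDash\chi(Y^\bot)$ if and only if some subdivision of $\Gamma$ maps onto $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pre-image of the root of $Y^\bot$ starts a chain of three points, so it can only be the root of $X^\bot$. This gives (1).

For (2), a subdivision of $\Gamma$ induces one of the cone, which gives the implication from right to left. Conversely, suppose that the cone refutes $\chi(Y^\bot)$. By (1), some subdivision of the cone has a vertex $v$ whose link maps onto $Y$. Then at least three edges at $v$ each lie in three or more triangles. Such edges run along the segments from the apex to the vertices of $\Gamma$, so $v$ is the apex. Radial projection identifies its link with a subdivision of $\Gamma$.
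\end{proof}

We shall build graphs whose vertices and edges are labelled by points of a hypergraph $X$. To \emph{attach} a top $t$ of $X$ to such a graph, do the following. For each vertex with label strictly below $t$, add a new vertex joined to it by an edge, and then join the new vertices in a path. If there is no such vertex, add one isolated vertex. Label everything new by $t$. The new part is connected as a poset, and its vertices have degree at most $3$.

Let $\Gamma(X)$ be obtained by taking one vertex for each node of $X$ and attaching all the tops. The labelling is a surjective p-morphism $\Gamma(X)\to X$.

\begin{lemma}\label{lem:plain}
Suppose that every node of $Y$ has degree at least $4$. If a subdivision of $\Gamma(X)$ maps onto $Y$, then $X$ maps onto $Y$.
\end{lemma}

\begin{proof}
Let $g$ be the given p-morphism, and label the subdivision using Lemma~\ref{lem:poly}(2). The points labelled by a top $t$ have at most three successors, so $g$ sends them to tops. They form a connected set, so $g$ is constant on them. Each node of $X$ labels a single point. Thus $g$ factors through the labelling. As the labelling is a surjective p-morphism, so is the induced map $X\to Y$.
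\end{proof}

\begin{theorem}\label{thm:continuum}
There are continuum many logics of classes of two-dimensional polyhedra.
\end{theorem}

\begin{proof}
For $n\geq5$, let $Y_n$ have $n$ tops, and one node below each set of four tops. Suppose that $Y_n$ maps onto $Y_m$ with $n\neq m$. Then two tops are identified. Any node below both of them must go to a top, which identifies all four of its successors. So all the tops are identified, a contradiction. By Lemmas~\ref{lem:cone} and~\ref{lem:plain}, $\Cone\Gamma(Y_n)$ refutes $\chi(Y_m^\bot)$ if and only if $m=n$. Distinct sets of these cones therefore have distinct logics.
\end{proof}

\begin{remark}\label{rem:height1}
The consistent proper extensions of $\BD_1$ are classical logic and the logics of the $k$-forks, where the $k$-fork is a root below $k\geq1$ tops. Classical logic is the logic of a point, and for $k\geq2$ the $k$-fork has the same logic as a star with $k$ edges; cf.\ \cite{GGJKU19} and \cite[\S8]{ABGM23}. The logic of the $1$-fork is polyhedrally incomplete, because every polyhedron of positive dimension refutes the Jankov-Fine formula of the $2$-fork.
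\end{remark}

\section{The complexity of polyhedral completeness}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
The set of formulas $\phi$ such that $\IPC+\phi$ is polyhedrally complete is $\Pi^0_2$-complete. So is the set of finite lists $F_1,\dots,F_l$ of rooted frames of height $2$ such that $\BD_2+\chi(F_1)+\dots+\chi(F_l)$ is polyhedrally complete.
\end{theorem}

Let $M$ be a Turing machine, started on a blank tape. Say that $M$ \emph{signals} whenever it enters a designated state, and that $M$ is \emph{recurrent} if it signals infinitely often. Recurrence is $\Pi^0_2$-complete, being a form of the problem of whether a recursively enumerable set is infinite \cite[Chapter~IV]{Soa87}. We reduce it to polyhedral completeness.

\subsection{Systems and templates}

Let $I$ be a non-empty finite set of \emph{ports}. The set of \emph{letters} is $\A=I\cup\{\rt,\rt^{-1}\}$, and we put $i^{-1}=i$ for $i\in I$. A \emph{system} is a non-empty finite set $G$ on which each letter $a$ acts by a permutation $x\mapsto x\cdot a$, with $a^{-1}$ acting as the inverse of $a$. Thus ports act as involutions, which may have fixed points.

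A \emph{template} is a finite set $T$ of \emph{colours}, with a reflexive symmetric relation $E_i$ for each $i\in I$ and an arbitrary binary relation $E_\rt$. A \emph{colouring} of a system $G$ is a map $g\colon G\to T$ such that $(g(x),g(x\cdot a))\in E_a$ for all $x\in G$ and $a\in I\cup\{\rt\}$.

The combinatorial core of the reduction is the following, proved in Section~\ref{sec:template}.

\begin{proposition}\label{prop:template}
From $M$ one can compute a set of ports $I$ and a template $T$ with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Two colours related by $E_i$ for every $i\in I$ are equal.
\item If $M$ is recurrent, then for every $n\geq1$ there are a multiple $m$ of $n$ and a system partitioned into \emph{columns} $C_j$, for $j\in\Z_m$, such that:
\begin{itemize}
\item $\rt$ maps $C_j$ onto $C_{j+1}$;
\item each port preserves each column, and fixes at least three of its points;
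\item every colouring is constant on each column.
\end{itemize}
\item If $M$ is not recurrent, then there is $n\geq3$ such that every system whose $\rt$-cycles all have length divisible by $n$ has a non-constant colouring.
\end{enumerate}
\end{proposition}

Fix $M$, $I$ and $T$ from now on.

\subsection{Structured hypergraphs}

We define a hypergraph $K$, which will serve to recognise systems inside graphs. Its nodes are an \emph{anchor} $e$, a \emph{main node} $k$, and a \emph{tag} $t_a$ for each $a\in\A$. We call $k$ and the tags \emph{typed}. Its tops are of two kinds.
\begin{itemize}
\item The \emph{wires} are $p_a$ and $q_a$ for $a\in\A$. They are all distinct, except that $q_\rt=q_{\rt^{-1}}$.
\item The \emph{controls} form a set $S$, which is the disjoint union of sets $S_t$ indexed by the typed nodes $t$. The sizes of the $S_t$ are pairwise distinct and greater than $|\A|$.
\end{itemize}
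The successors of the nodes are as follows.
\[
e\colon\ S,\qquad\quad k\colon\ S_k\cup\{p_a\mid a\in\A\},\qquad\quad t_a\colon\ S_{t_a}\cup\{p_a,q_a\}.
\]
Every node has degree at least $4$, and $e$ has larger degree than any other node.

A \emph{structure} on a hypergraph $X$ is a surjective p-morphism $f\colon X\to K$. We say that $x$ lies \emph{over} $f(x)$, and call the points over $k$ \emph{main points}. The \emph{trace} of a walk in $X$ is its image under $f$, with consecutive repetitions deleted. For $a\in I\cup\{\rt\}$, an \emph{$a$-route} is a walk with trace
\[
k,\ p_a,\ t_a,\ q_a,\ t_{a^{-1}},\ p_{a^{-1}},\ k .
\]
A \emph{colouring} of $(X,f)$ is a map $g$ from the main points to $T$, such that $(g(z),g(z'))\in E_a$ whenever there is an $a$-route from $z$ to $z'$.

\begin{definition}
A structure $f$ on $X$ is \emph{sound} if the following hold.
\begin{enumerate}[label=(S\arabic*)]
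\item A node $x$ over a node has the same degree as $f(x)$. A node over a wire has degree at most $2$, and a node over a control has degree at most $3$.
\item The fibre over each control is connected.
\item Every point over a wire or a tag lies on a route.
\item Every point over $k$, $t_\rt$ or $t_{\rt^{-1}}$ lies on a closed walk which is a concatenation of $\rt$-routes.
\item Every colouring of $(X,f)$ is constant.
\end{enumerate}
A hypergraph is \emph{bad} if it has a structure which is not sound, and \emph{good} otherwise.
\end{definition}

A hypergraph with no structure is good. For the others, it is enough to inspect one structure.

\begin{lemma}\label{lem:unique}
A hypergraph with a sound structure is good.
\end{lemma}

\begin{proof}
Let $f$ be a sound structure, and let $g$ be any structure. We show that $g=\theta\circ f$, where $\theta$ is an automorphism of $K$ which only permutes each $S_t$. Then $g$ is sound too.

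By (S1), a point which $f$ sends to a top has at most three successors, so $g$ also sends it to a top. Hence $g$ is constant on each component of the $f$-fibre over a top. By (S2), it has a single value $\theta(s)$ on the $f$-fibre over each control $s$.

Some point is sent by $g$ to $e$. By (S1) and the degree of $e$, any such point is sent to $e$ by $f$ as well. It follows that $\theta$ is a permutation of $S$, and that $g$ sends every point of $f^{-1}(e)$ to $e$.

Now let $f(x)=t$ be typed. Then $g(x)$ lies below all of $\theta[S_t]$, and it is not $e$. So it is the unique typed node $t'$ with $\theta[S_t]\subseteq S_{t'}$. Since $g$ is surjective, $t\mapsto t'$ is a permutation of the typed nodes. Hence $\theta[S_t]=S_{t'}$, and comparing sizes gives $t'=t$.

By (S3), each component of $f^{-1}(p_a)$ contains a successor of a point over $k$ and a successor of a point over $t_a$. The only common successor of $k$ and $t_a$ in $K$ is $p_a$, so $g$ has value $p_a$ on the component. Likewise, each component of $f^{-1}(q_a)$ contains a successor of some $x$ over $t_b$, where $b\in\{a,a^{-1}\}$. The other successors of $x$ are sent by $g$ into $S_{t_b}\cup\{p_b\}$. So $g$ must have value $q_a$ on the component.
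\end{proof}

\subsection{The logic $\Lo_M$}

\begin{lemma}\label{lem:finite}
A hypergraph which maps onto a bad hypergraph is bad. Moreover, one can compute from $M$ a number $N_0$ such that every bad hypergraph maps onto a bad one with at most $N_0$ points.
\end{lemma}

\begin{proof}
The \emph{profile} of a labelling $\ell\colon X\to\Lambda$ is the set of pairs $(\ell(x),\ell[\us x])$ for $x\in X$. Composing $\ell$ with a surjective p-morphism $X'\to X$ does not change the profile. Also, $\ell$ factors through a p-morphic image of $X$ with at most $|\Lambda|(1+2^{|\Lambda|})$ points. To obtain it, identify two tops when they have the same label, and two nodes when they have the same label and the same set of labels on their successors. So it suffices to compute a finite set $\Lambda$ such that $X$ is bad exactly when it has a labelling in $\Lambda$ whose profile belongs to a certain fixed collection.

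The first coordinate of the label will be a map $f\colon X\to K$. Whether $f$ is a structure depends only on its profile. The second coordinate will be a mark from a finite set.

Condition (S1) fails when some point has more successors than the bound $d$ which applies to it. Equivalently, under some marking, a point with bound $d$ sees $d+1$ distinct marks other than its own. This is a property of the profile.

Each of the other conditions fails exactly when there is a marking of the following kind.
\begin{itemize}
\item[(S2)] Marks $0$ and $1$ both occur over some control, and no walk in that fibre leads from mark $0$ to mark $1$.
\item[(S3)] Some point over a wire or a tag is marked, and no route meets a marked point.
\item[(S4)] Some point over $k$, $t_\rt$ or $t_{\rt^{-1}}$ is marked, and no walk between marked points has a trace going forwards, a positive whole number of times, round the cycle $k,p_\rt,t_\rt,q_\rt,t_{\rt^{-1}},p_{\rt^{-1}}$.
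\item[(S5)] The main points are marked by colours, at least two colours occur, and the colours at the ends of every $a$-route are related by $E_a$.
\end{itemize}
In each case, certain labels must occur, and no walk may have its sequence of labels accepted by a certain finite automaton. The latter holds if and only if we can give each point $x$ a set $R(x)$ of non-accepting states such that:
\begin{itemize}
\item $R(x)$ contains the state reached by reading the label of $x$ from the initial state;
\item if $y$ is comparable or equal to $x$, then reading the label of $y$ takes $R(x)$ into $R(y)$.
\end{itemize}
Indeed, the states reached by the walks ending at $x$ form the least family with these two closure properties. With $R(x)$ as a third coordinate of the label, this too is a property of the profile.
\end{proof}

Badness is decidable, so we can compute the axioms of
\[
\Lo_M=\BD_2+\{\chi(Y^\bot)\mid Y\text{ is bad and }|Y|\leq N_0\}.
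\]
A bad hypergraph maps onto $K$, so Lemma~\ref{lem:cone} applies to it. Together with Lemma~\ref{lem:finite}, this gives the following.

\begin{corollary}\label{cor:LM}
The rooted frames of $\Lo_M$ are the frames $X^\bot$ with $X$ good. If every subdivision of a graph $\Gamma$ is good, then $\Cone\Gamma\vDash\Lo_M$.
\end{corollary}

It remains to prove the two directions of the reduction.

\begin{theorem}[Incompleteness]\label{thm:incomplete}
If $M$ is not recurrent, then $\Lo_M$ is not polyhedrally complete.
\end{theorem}

\begin{theorem}[Completeness]\label{thm:complete}
If $M$ is recurrent, then $\Lo_M$ is the logic of a class of cones over graphs.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sets are $\Pi^0_2$ by Corollary~\ref{cor:upper}. By Theorems~\ref{thm:incomplete} and~\ref{thm:complete}, the computable map $M\mapsto\Lo_M$ reduces recurrence to each of them.
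\end{proof}

\section{Incompleteness}\label{sec:incomplete}

We first observe that a sound structure on a graph is essentially a system.

\begin{lemma}\label{lem:graphsystem}
Let $f$ be a sound structure on a graph $X$. Its main points can be made into a system in which $z\cdot\rt$ is the endpoint of every $\rt$-route from $z$, and whose colourings are the colourings of $(X,f)$.
\end{lemma}

\begin{proof}
A component of the fibre over a wire consists of edges and of vertices of degree at most $2$. So it has at most two ends, and at most two vertices over typed nodes are incident with it. By (S3), the incident vertices are:
\begin{itemize}
\item for a component over $p_a$, one main point and one point over $t_a$;
\item for a component over $q_\rt$, one point over $t_\rt$ and one over $t_{\rt^{-1}}$;
\item for a component over $q_i$ with $i\in I$, one or two points over $t_i$.
\end{itemize}
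By (S1), a vertex over a typed node has exactly one edge over each wire above that node. Hence the $\rt$-routes define a permutation of the main points. Also, an $i$-route from $z$ ends either at $z$ or at one particular other main point. Let $z\cdot i$ be that other point if it exists, and $z$ otherwise. This is an involution. Since $E_i$ is reflexive, the two notions of colouring agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incomplete}]
Take $n$ from (T3). Form a hypergraph $H$ from $K$ by replacing the cycle $k,p_\rt,t_\rt,q_\rt,t_{\rt^{-1}},p_{\rt^{-1}}$ with its connected $n$-fold cover, a cycle of length $6n$. Each copy of a node keeps its successors outside the cycle.

The projection $H\to K$ is a structure satisfying (S1)--(S4). Any two main points of $H$ are joined by an $i$-route for every $i\in I$, so (S5) follows from (T1). By Lemma~\ref{lem:unique}, $H$ is good. Hence $H^\bot\vDash\Lo_M$, and so $\chi(H^\bot)\notin\Lo_M$.

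Suppose that $\Lo_M$ is polyhedrally complete. Then some polyhedron validates $\Lo_M$ and refutes $\chi(H^\bot)$, and so does one of its triangulations. This triangulation has dimension at most $2$, so it has a vertex whose link $X$ is a graph mapping onto $H$. Since $X^\bot\vDash\Lo_M$, the composite structure $X\to H\to K$ is sound.

Consider the system given by Lemma~\ref{lem:graphsystem}. An $\rt$-route in $X$ maps to an $\rt$-route in $H$, which advances by one step among the $n$ main points of $H$. So every $\rt$-cycle of the system has length divisible by $n$. By (T3) there is a non-constant colouring, contradicting (S5).
\end{proof}

\section{Completeness}\label{sec:complete}

Throughout this section $M$ is recurrent. We prove the following.

\begin{proposition}\label{prop:realise}
For every good hypergraph $X$ there is a graph $\Gamma$ which maps onto $X$ and all of whose subdivisions are good.
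\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\phi\notin\Lo_M$. By Lemma~\ref{lem:frames}(2) and Corollary~\ref{cor:LM}, $\phi$ fails on $X^\bot$ for some good $X$. Take $\Gamma$ from Proposition~\ref{prop:realise}. Then $\Cone\Gamma$ validates $\Lo_M$. It refutes $\phi$, because $\Gamma^\bot$ maps onto $X^\bot$.
\end{proof}

If $X$ has no structure, then by Lemma~\ref{lem:plain} no subdivision of $\Gamma(X)$ has one, and we take $\Gamma=\Gamma(X)$. So assume from now on that $X$ has a sound structure $f$.

\subsection{Routes}

\begin{lemma}\label{lem:routes}
For each main point $z$ and each $i\in I$ there is an $i$-route from $z$ to $z$. Every $\rt$-route is part of a closed concatenation of $\rt$-routes.
\end{lemma}

\begin{proof}
By (S3), the successor of $z$ over $p_i$ is connected, within its fibre, to a successor of a point over $t_i$. Walk from $z$ to that point, step to its successor over $q_i$, and return the same way.

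For the second claim, form a directed graph whose vertices are the components of the fibres over $k,p_\rt,t_\rt,q_\rt,t_{\rt^{-1}},p_{\rt^{-1}}$. Draw an arc from a component to a component over the next point in this cyclic order when the two contain comparable points. A component over a node is a single point. By (S1) it has exactly one incoming and one outgoing arc, and by (S4) it lies on a directed cycle. Every arc is incident with such a point, so every arc lies on a directed cycle. Hence every directed walk extends to a closed one.
\end{proof}

Call a route \emph{tidy} if no two consecutive terms are equal, and if, at each occurrence of a node over a wire, the two neighbouring terms include all successors of that node. Any route can be made tidy without changing its ends or losing any of its points. First delete repetitions. Then replace $w,x,w$ by $w,x,w',x,w$ whenever $x$ is a node over a wire with a second successor $w'$. A tidy route alternates between nodes and tops.

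Fix a finite set $W$ of tidy routes with two properties. Every point over a wire or a tag lies on a member of $W$. Whenever there is an $a$-route from $z$ to $z'$, there is one in $W$.

\subsection{A system over $X$}

\begin{lemma}\label{lem:system}
There is a system $G$, all of whose colourings are constant, with a surjection $\pi$ onto the main points of $X$ and an assignment of
\begin{itemize}
\item a tidy $\rt$-route from $\pi(x)$ to $\pi(x\cdot\rt)$ to each $x\in G$, and
\item a tidy $i$-route between $\pi(x)$ and $\pi(x\cdot i)$ to each port $i$ and two-element orbit $\{x,x\cdot i\}$,
\end{itemize}
such that every member of $W$ is used.
\end{lemma}

\begin{proof}
For each $\rt$-route in $W$, choose a closed concatenation $\rho_0\cdots\rho_{n-1}$ of tidy $\rt$-routes which includes it. Take a system as in (T2) for this $n$. Let $\pi$ send the column $C_j$ to the starting point of $\rho_{j\bmod n}$, and assign that route to the points of $C_j$. To each two-element orbit of a port $i$ in a column over $z$, assign a tidy $i$-route from $z$ to $z$.

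Take the disjoint union of $2|W|$ copies of each of these systems. By (S4), there are at least $2|W|$ columns over each main point. We now modify the union by \emph{pairing} fixed points of ports, that is, by making the port interchange them.

First, list the columns over each main point $z$. For any two consecutive columns and each port $i$, pair a fixed point of $i$ in one with a fixed point of $i$ in the other, and assign a tidy $i$-route from $z$ to $z$. Each port still has a fixed point in each column. Second, for each $i$-route in $W$, say from $z$ to $z'$, pair an unused fixed point of $i$ over $z$ with another over $z'$, and assign that route. Call the result $G$.

Let $g$ be a colouring of $G$. Since the $E_i$ are reflexive, $g$ is also a colouring of each of the original systems, so it is constant on each column. By (T1) and the first round of pairings, it is constant on each fibre of $\pi$. Every member of $W$ is used, so the induced map on the main points is a colouring of $(X,f)$. It is constant by (S5).
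\end{proof}

\subsection{The graph}

\begin{proof}[Proof of Proposition~\ref{prop:realise}]
Build a graph $\Gamma$, labelled by points of $X$, in four steps.
\begin{enumerate}[label=(\arabic*)]
\item Take a vertex for each $x\in G$, labelled $\pi(x)$. For each assignment of a route in Lemma~\ref{lem:system}, join the two vertices concerned by a new path. Label its vertices and edges, in order, by the terms of the route. Such a path has at least three edges, so we obtain a simplicial complex.
\item Whenever $x\cdot i=x$ for a port $i$, add a pendant path at $x$. Label it in the same way by a tidy $i$-route from $\pi(x)$, stopping at the first term over $q_i$. This term labels both the last edge and the free end.
\item Add one vertex for each node of $X$ which lies over the anchor or over a control, labelled by that node.
\item Attach every top of $X$ which lies over a control.
\end{enumerate}

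At a vertex labelled by a top, all edges carry that same label. At a vertex labelled by a node $y$, the labels of the edges are exactly the successors of $y$. This follows from (S1), and from tidiness when $y$ lies over a wire. Unless $y$ lies over a wire, each successor occurs just once. All points of $X$ occur as labels, since $\pi$ is surjective and all of $W$ is used. So the labelling is a surjective p-morphism $\Gamma\to X$.

Let $\Gamma'$ be a subdivision of $\Gamma$. We check that the composite structure $\Gamma'\to\Gamma\to X\to K$ is sound. Its main points are the points of $G$.
\begin{itemize}
\item[(S1)] Vertices over nodes have the required degrees by the previous paragraph. Vertices over wires have degree at most $2$. A vertex over a control either has the degree of its label, which is at most $3$, or comes from attaching a top or from subdividing an edge.
\item[(S2)] The fibre over a control arises from the corresponding fibre of $X$ by replacing each top with a connected set. So it is connected.
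\item[(S3)] The paths of step (1) are routes. So are the paths of step (2), when traversed out and back.
\item[(S4)] This holds because $\rt$ is a permutation of the finite set $G$.
\item[(S5)] By step (1) and the reflexivity and symmetry of the $E_i$, a colouring of $\Gamma'$ is a colouring of $G$. So it is constant.
\end{itemize}
By Lemma~\ref{lem:unique}, $\Gamma'$ is good.
\end{proof}

\section{Construction of the template}\label{sec:template}

We now prove Proposition~\ref{prop:template}. A colour will be a labelled neighbourhood of a point in a system, carrying a flow. Most systems can be coloured by their own neighbourhoods. The flow equations obstruct this when the system contains a tiled torus which encodes a computation. For suitable tori we show that every other colouring collapses the columns.

\subsection{Tilings}

A \emph{tile set} consists of a finite set $\Theta$, an \emph{origin} $o\in\Theta$, and a relation $\mathcal R\subseteq\Theta^4$. A \emph{torus} is a finite set on which two commuting permutations $\rt$ and $\up$ generate a transitive action. Its \emph{width} is the common length of its $\rt$-cycles. A \emph{tiling} of a torus is a map $\vartheta$ into $\Theta$ which takes the value $o$ exactly once, and which satisfies
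\begin{equation}\label{eq:tile}
\bigl(\vartheta(x\cdot\rt^{-1}),\ \vartheta(x),\ \vartheta(x\cdot\rt),\ \vartheta(x\cdot\up)\bigr)\in\mathcal R
\end{equation}
at every point $x$.

\begin{lemma}\label{lem:tiles}
From $M$ one can compute a tile set with $|\Theta|\geq6$ such that:
\begin{enumerate}[label=(\arabic*)]
\item if $M$ is recurrent, then for each $n$ some torus $\Z_m\times\Z_h$ with $n\mid m$ has a tiling, where $\rt$ and $\up$ add $1$ to the first and second coordinate respectively;
\item otherwise, there is $n\geq3$ such that no torus of width divisible by $n$ has a tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $m\geq3$ \emph{accepted} if $M$ signals at least $d$ times in its first $m$ steps, where $2^d$ is the largest power of $2$ dividing $m$. If $M$ is recurrent, every sufficiently large odd multiple of a given $n$ is accepted. If $M$ signals only $d$ times in all, no multiple of $2^{d+2}$ is accepted.

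Acceptance can be decided in space linear in $m$. So we can compute a deterministic machine which works on a circular tape of $m$ cells, one of them marked, as follows. It starts on the marked cell, with the tape otherwise blank, and decides whether $m$ is accepted. If so, it erases its work and returns to its initial configuration. If not, it runs forever without returning to its initial state.

A tile is the content of a cell, including the state if the head is there, together with a flag which is on or off. The origin is the initial content of the marked cell, with the flag on. The relation $\mathcal R$ requires three things. Horizontal neighbours have the same flag. A tile with the flag on is either the origin or a plain blank. The content at $x\cdot\up$ results from the contents at $x\cdot\rt^{-1}$, $x$ and $x\cdot\rt$ by one step of the machine. Add unused tiles if necessary.

If $m$ is accepted, one period of the run tiles some $\Z_m\times\Z_h$, with the flag on in the first row only. Conversely, take a tiling of a torus of width $m\geq3$. The $\rt$-cycle through the origin carries the initial configuration, and its images under the powers of $\up$ carry the subsequent ones. Since $\up$ has finite order, the initial configuration recurs. So $m$ is accepted.
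\end{proof}

\subsection{Ports and colours}

Let $\Pi=\Theta\sqcup\{0\}$ be the set of \emph{positions}. A \emph{move} is either an unordered pair $\{\alpha,\beta\}$ of distinct positions, called \emph{flat}, or an ordered pair $(\alpha,\beta)$ of distinct positions, called \emph{rising}. The set $I$ of ports consists of a special port $*$, all single moves, and all sets of two moves with no position in common.

For $\varnothing\neq A\subsetneq\Pi$, let $J_A$ be the set of ports having a flat move between $A$ and its complement. Let $J_\uparrow$ be the set of ports having a rising move. Write $\J$ for the family of all these sets.

\emph{Any two members of $\J$ intersect.} Indeed, given two partitions of $\Pi$ into two parts, some pair of positions is separated by both, so $J_A\cap J_{A'}\neq\varnothing$. Also, any flat move can be combined with a disjoint rising move, so $J_A\cap J_\uparrow\neq\varnothing$.

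Call a system \emph{light} if there are no distinct points $y,y'$ and $J\in\J$ such that $y\cdot i=y'$ for all $i\in J$.

Fix $\theta_0\in\Theta$. Let $\up$ denote the word of two ports $(0,\theta_0)\,\{0,\theta_0\}$, and let $\up^{-1}$ be its reverse. Words act on systems from left to right. A point $x$ of a system \emph{has tile} $\vartheta(x)=\theta$ if $\theta$ is the unique element of $\Theta$ such that $x\cdot *=x\cdot\{0,\theta\}$. The point $x$ is \emph{standard} if $x\cdot\rt\up=x\cdot\up\rt$, and the four tiles in \eqref{eq:tile} exist and satisfy \eqref{eq:tile}. For a map $\varphi=(\varphi_1,\varphi_2)$ from the system to $\Z_3^2$, put
\[
\dv\varphi(x)=\varphi_1(x)-\varphi_1(x\cdot\rt^{-1})+\varphi_2(x)-\varphi_2(x\cdot\up^{-1}).
\]
Say that $\varphi$ is \emph{correct at $x$} if either $x$ is not standard, or
\[
\dv\varphi(x)\neq0\iff\vartheta(x)=o.
\]
Correctness at $x$ depends only on the points $x\cdot w$ for words $w$ of length at most $3$, and on the values of $\varphi$ at those points.

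Let $N=(|\A|+1)^6$. The template $T$ has colours of two kinds.

\emph{Views.} A view is a triple $\sigma=(Y,y,\varphi)$, where $Y$ is a light system on a subset of $\{1,\dots,N\}$, the \emph{centre} $y$ is a point of $Y$, and $\varphi\colon Y\to\Z_3^2$ is correct at $y$. For a word $w$, put $\sigma[w]=(y\cdot w,\varphi(y\cdot w))$. Write $\sigma\to_a\sigma'$ if $\sigma'[w]=\sigma[aw]$ for all words $w$ of length at most $2$. On views, define:
\begin{itemize}
\item $(\sigma,\sigma')\in E_i$ if either $\sigma=\sigma'$, or the centres differ, $\sigma\to_i\sigma'$ and $\sigma'\to_i\sigma$;
\item $(\sigma,\sigma')\in E_\rt$ if $\sigma\to_\rt\sigma'$ and $\sigma'\to_{\rt^{-1}}\sigma$.
\end{itemize}

\emph{Spare colours.} For each $J\in\J$ there are two further colours $0_J$ and $1_J$. On this pair, $E_i$ is equality for $i\in J$, while $E_\rt$ and the other $E_i$ are the full relation. These two colours are not related to any others.

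Clearly $I$ and $T$ are computable from $M$.

\begin{proof}[Proof of \textup{(T1)}]
The colours $0_J$ and $1_J$ are unrelated for $i\in J$. Suppose that a view $(Y,y,\varphi)$ is related by every $E_i$ to a different view, with centre $y'$. Then $y'\neq y$ and $y\cdot i=y'$ for all $i$. This is impossible, as $Y$ is light.
\end{proof}

\subsection{Non-constant colourings}

\begin{proof}[Proof of \textup{(T3)}]
Take $n$ from Lemma~\ref{lem:tiles}(2), and let $G$ be a system whose $\rt$-cycles have lengths divisible by $n$. In particular $|G|\geq3$. If $G$ is not light, as witnessed by $y$, $y'$ and $J$, colour $y$ and $y'$ by $1_J$ and all other points by $0_J$. This is a non-constant colouring. So assume that $G$ is light.

We first find $\varphi\colon G\to\Z_3^2$ which is correct everywhere. Let $D$ be an orbit of the group generated by $\rt$ and $\up$. View $\varphi_1(x)$ and $\varphi_2(x)$ as flows along the edges $x\to x\cdot\rt$ and $x\to x\cdot\up$. These edges connect $D$, so by using a spanning tree we can make $\dv\varphi$ any function $D\to\Z_3$ with sum zero. We need such a function which is non-zero at the standard points with tile $o$, and zero at the other standard points.

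If $D$ has a non-standard point, that point can absorb the sum. Otherwise $D$ is a torus of width divisible by $n$, and it satisfies \eqref{eq:tile} everywhere. By the choice of $n$, the number of points of $D$ with tile $o$ is then different from $1$. Any number of terms other than one can be chosen from $\{1,-1\}$ so as to sum to zero in $\Z_3$. Thus $\varphi$ exists.

Measure distance in $G$ by the length of words. By greedy colouring, there is $\nu\colon G\to\{1,\dots,N\}$ which is injective on every ball of radius $3$. Make the ball of radius $3$ about $x$ into a system as follows. A port which leads out of the ball now fixes the point in question, and the restriction of $\rt$ is extended to a permutation of the ball. This system is light, and walks of length at most $3$ from $x$ are unaffected. Transporting the ball, its centre and $\varphi$ along $\nu$, we obtain a view $g(x)$ such that
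\[
g(x)[w]=\bigl(\nu(x\cdot w),\varphi(x\cdot w)\bigr)
\]
for all $w$ of length at most $3$. It follows that $g$ is a colouring. It is not constant, since $x\neq x\cdot\rt$ and so $g(x)$ and $g(x\cdot\rt)$ have different centres.
\end{proof}

\subsection{Rigid systems}

Let $g$ be a colouring of a system $G$ by views. If $g(x)=(Y,y,\varphi)$, write $c(x)=y$ and $\psi(x)=\varphi(y)$. The next lemma says that, near $x$, the map $c$ commutes with the letters, except that it may collapse a step along a port.

\begin{lemma}\label{lem:local}
Let $g(x)=(Y,y,\varphi)$. If $x'$ is within distance $3$ of $x$, then $c(x')\in Y$ and $\psi(x')=\varphi(c(x'))$. If $x'$ is within distance $2$ of $x$, then, computing in $Y$,
\[
c(x'\cdot\rt^{\pm1})=c(x')\cdot\rt^{\pm1}\qquad\text{and}\qquad c(x'\cdot i)\in\{c(x'),\ c(x')\cdot i\}\quad(i\in I).
\]
\end{lemma}

\begin{proof}
We show by induction on the distance $d\leq3$ from $x$ to $x'$ that there is $y'\in Y$ with $g(x')[w]=(y'\cdot w,\varphi(y'\cdot w))$ for all $w$ of length at most $3-d$. Taking $w$ empty shows that $y'=c(x')$ and $\psi(x')=\varphi(y')$.

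For $d=0$, take $y'=y$. Suppose that the claim holds for $x'$, with $d\leq2$, and let $a$ be a letter. Either $a$ is a port and $g(x'\cdot a)=g(x')$, or $g(x')\to_a g(x'\cdot a)$. So the claim holds for $x'\cdot a$ and words of length at most $2-d$, with $y'$ in the first case and $y'\cdot a$ in the second. This also proves the displayed formulas.
\end{proof}

\begin{proof}[Proof of \textup{(T2)}]
Take a tiling $\vartheta$ of $\Z_m\times\Z_h$ with $n\mid m$, by Lemma~\ref{lem:tiles}(1). Let $G=\Pi\times\Z_m\times\Z_h$, and let the letters act as follows.
\begin{itemize}
\item The letter $\rt$ sends $(\alpha,j,l)$ to $(\alpha,j+1,l)$.
\item A flat move $\{\alpha,\beta\}$ interchanges $(\alpha,j,l)$ and $(\beta,j,l)$.
\item A rising move $(\alpha,\beta)$ interchanges $(\alpha,j,l)$ and $(\beta,j,l+1)$.
\item The port $*$ interchanges $(0,j,l)$ and $(\vartheta(j,l),j,l)$.
\end{itemize}
A port with two moves performs both, and a port fixes all points not mentioned. The \emph{blocks} are the sets $\Pi\times\{j\}\times\{l\}$, and the column $C_j$ is the union of the blocks with a given $j$. Each column is connected under the ports, and any two points of a block are joined by a port. Since $|\Pi|\geq7$, each port fixes at least three points of each block.

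Let $g$ be a colouring of $G$. We must show that it is constant on columns. As $G$ is connected, $g$ uses either views only, or a single pair $0_J,1_J$.

Consider the second case. If $g$ is not constant on some block, let $A$ be the set of positions coloured $0_J$ there. A port in $J\cap J_A$ then joins points of different colours, which is impossible. If two vertically adjacent blocks have different colours, a port in $J\cap J_\uparrow$ gives the same contradiction. So $g$ is constant on columns.

Now suppose that $g$ uses views. We apply Lemma~\ref{lem:local} in three steps, always to the view at a point of the block under discussion.

\medskip\noindent\emph{Step 1: on each block, $c$ is constant or injective.}
Suppose not, and identify the block with $\Pi$. Then $c$ has a fibre $A\neq\Pi$ containing distinct positions $\alpha$ and $\beta$. Suppose that $\gamma$ and $\delta$ lie in two different further fibres, and let $i$ be the port with moves $\{\alpha,\gamma\}$ and $\{\beta,\delta\}$. Then
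\[
c(\gamma)=c(\alpha)\cdot i=c(\beta)\cdot i=c(\delta),
\]
a contradiction. So $c$ takes exactly two values on the block, and every port in $J_A$ interchanges them. This contradicts lightness.

\medskip\noindent\emph{Step 2: if $c$ is constant on some block, then $g$ is constant on every column.}
Let $c$ have constant value $y$ on a block $B$, and let $B'$ be the block directly above or below $B$. Suppose that $c$ is injective on $B'$. Choose two positions $\gamma,\delta$ at which $c$ differs from $y$ on $B'$, and two further positions $\alpha,\beta$. Some port $i$ with two rising moves joins $\alpha$ and $\beta$ in $B$ to $\gamma$ and $\delta$ in $B'$. Then $c$ has value $y\cdot i$ at both of the latter points, a contradiction. So by Step~1, $c$ has a constant value $y'$ on $B'$. If $y'\neq y$, then $y\cdot i=y'$ for all $i\in J_\uparrow$, contradicting lightness.

Hence $c$ is constant on the column of $B$. It also has the constant value $y\cdot\rt$ on the block $B\cdot\rt$. Repeating the argument, $c$ is constant on every column. Views with the same centre which are related by some $E_i$ are equal, so $g$ is constant on every column too.

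\medskip\noindent\emph{Step 3: $c$ cannot be injective on every block.}
Suppose that it is. We first show that $c(x\cdot i)\neq c(x)$ whenever $x\cdot i\neq x$. This is clear within a block. So let $x=(\alpha,j,l)$ and $x'=(\beta,j,l+1)$ with $\alpha\neq\beta$, and suppose that $c(x)=c(x')$. For distinct $\gamma,\delta\notin\{\alpha,\beta\}$, the port $i$ with moves $\{\alpha,\gamma\}$ and $\{\beta,\delta\}$ gives
\[
c(\gamma,j,l)=c(x)\cdot i=c(x')\cdot i=c(\delta,j,l+1).
\]
Fixing $\delta$ and varying $\gamma$ contradicts injectivity.

Now let $x=(0,j,l)$ and $g(x)=(Y,y,\varphi)$. By what we have just shown, $c(x\cdot w)=y\cdot w$ for every word $w$ of length at most $3$ in which no port is applied to one of its fixed points. This covers all the words in the definitions of standardness and of $\dv$ at $x$. Note that $x\cdot\up=(0,j,l+1)$. Since $c$ is injective on blocks, the points $y\cdot\rt^{-1}$, $y$, $y\cdot\rt$ and $y\cdot\up$ have tiles
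\[
\vartheta(j-1,l),\quad \vartheta(j,l),\quad \vartheta(j+1,l),\quad \vartheta(j,l+1),
\]
respectively. Also $y\cdot\rt\up=y\cdot\up\rt$. So $y$ is standard, and $\dv\varphi(y)=\dv\psi(x)$.

As $\varphi$ is correct at $y$, it follows that $\dv\psi(0,j,l)\neq0$ if and only if $\vartheta(j,l)=o$. This happens for exactly one pair $(j,l)$. But the sum of $\dv\psi(0,j,l)$ over all $(j,l)$ telescopes to zero, a contradiction.

\medskip
By Steps 1 and 3, $c$ is constant on some block, and Step~2 completes the proof.
\end{proof}

\section{Conclusion}

We have determined the complexity of polyhedral completeness, and the height at which the problem becomes hard. At height $1$ the polyhedrally complete logics form a single countable chain. At height $2$ there are continuum many of them, and recognising the finitely axiomatised ones is $\Pi^0_2$-complete, which is as hard as the problem is at any height. Any general criterion for polyhedral completeness must therefore be at least as logically complex as the Edge Criterion.

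This leaves room for classifying restricted families, in the manner of the starlike logics of \cite{ABGM24}. Our reduction uses many forbidden frames, of unbounded degree. We do not know whether polyhedral completeness is decidable for logics axiomatised by a single Jankov-Fine formula, or by Jankov-Fine formulas of trees. It would also be interesting to know whether it is decidable for the extensions of $\BD_2$ in which every node has degree at most $3$.

\end{document}
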